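\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\ct}{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}


\begin{document}

\title[Strength of thin and dual thin $Q$-polynomial schemes]
{Strength of thin and dual thin $Q$-polynomial association schemes,
with a characterization of tight spherical designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spherical embedding of a dual thin $Q$-polynomial association
scheme, with at least three classes and multiplicity at least three, has strength
$2$, $3$, $5$ or $7$, and that it is a tight design in the last case.
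This settles a conjecture of Lansdown, Martin, Munemasa, Suda and Tanaka (2026).
Those authors also ask whether the strength of an arbitrary $Q$-polynomial scheme
of multiplicity at least three is at most $11$. We prove this for thin schemes,
and hence for triply regular ones. The bound is attained by the Leech lattice.
\end{abstract}

\maketitle

\section{Introduction}

The vertices of the icosahedron, the roots of $E_8$ and the minimal vectors of
the Leech lattice are spherical designs of strength $5$, $7$ and $11$.
Each is the spherical embedding of a $Q$-polynomial association scheme.
We study how large the strength $t$ of such an embedding in $S^{m-1}$ can be.
Regular polygons have unbounded strength, so we always assume $m\ge3$.

Bannai and Damerell~\cite{BD1,BD2} proved $t\le11$ for tight designs.
Suda~\cite{S11} expressed $t$ through the Krein parameters and proved $t\le8$
for schemes which are also $P$-polynomial.
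Lansdown, Martin, Munemasa, Suda and Tanaka~\cite{LMMST} lowered Suda's bound
to $5$, for at least three classes. They asked whether an absolute bound $K$
holds for all $Q$-polynomial schemes, and whether $K=11$ will do.

The number $t+1$ is dual to the girth of a distance-regular graph.
Collins~\cite{C97} proved that a thin distance-regular graph with diameter and
valency at least three has girth $3$, $4$, $6$ or $8$, where girth $8$ occurs
only for regular generalized quadrangles. The corresponding statement for dual
thin $Q$-polynomial schemes, with tight $7$-designs in place of generalized
quadrangles, is conjectured in~\cite[Conjecture~5.7]{LMMST}.
The closest earlier result is due to Dickie and Terwilliger~\cite{DT98}:
for a dual $1$-thin scheme with $d\ge3$ classes, $q^1_{11}=0$ implies
$q^i_{1i}=0$ for all $i<d$. Together with Suda's formula this handles even $t$,
but it does not bound odd $t$.

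In this paper we prove the conjecture, assuming dual thinness at one vertex only
(Theorem~\ref{thm:dual}). We also show that $K=11$ is the correct bound for
schemes which are thin at one vertex (Theorem~\ref{thm:thin}).
Neither result assumes the $P$-polynomial property.
Both proofs use a space $Y$ of harmonic polynomials which measures the failure
of the subconstituents to be designs of strength $\lceil t/2\rceil+1$.
If $Y=0$, then all inner products are zeros of a quasi-orthogonal Gegenbauer
polynomial, and this forces the design to be tight.

Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:Y} studies $Y$
for an arbitrary $Q$-polynomial scheme. Dual thin schemes are treated in
Section~\ref{sec:dual} and thin schemes in Section~\ref{sec:thin}.
Section~\ref{sec:end} records what remains open.
Standard formulas for spherical harmonics are collected in
Appendix~\ref{app}.

\section{Preliminary}\label{sec:pre}

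We recall what we need about designs, Terwilliger algebras and harmonic
polynomials, and prove three elementary lemmas.

\subsection{$Q$-polynomial schemes and spherical designs}

For the general theory see~\cite{BI84}.
Let $X$ be a symmetric association scheme with $d$ classes, which is
$Q$-polynomial with respect to the primitive idempotents $E_0,\dots,E_d$.
Put $m_j=\rank E_j$, and assume $m=m_1\ge3$. We identify $X$ with its
\emph{spherical embedding}, the subset of $S^{m-1}$ with Gram matrix $|X|E_1/m$.
The relations correspond bijectively to the $d+1$ values of $y\cdot z$,
which we call the \emph{cosines}. So the Bose--Mesner algebra consists of the
matrices whose $(y,z)$-entry depends only on $y\cdot z$.

Let $V=\cc^X$, with $\langle f,g\rangle_X=|X|^{-1}\sum_y f(y)\overline{g(y)}$.
Let $P_j\subset V$ be the space of restrictions of polynomials of degree at
most $j$. The $Q$-polynomial property gives $P_j=E_0V+\dots+E_jV$, where
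$E_j=0$ for $j>d$. If $-1$ is a cosine, then $X=-X$ and the functions in
$E_jV$ have parity $(-1)^j$.

The \emph{strength} of $X$ is the largest $t$ such that every polynomial of
degree at most $t$ has the same mean on $X$ as on $S^{m-1}$.
We always have $t\ge2$. Throughout the paper,
\[
 k=\lfloor t/2\rfloor,\qquad w=t+1-k=\lceil t/2\rceil+1,\qquad n=m-1.
\]
Thus $w=k+1$ if $t$ is even, and $w=k+2$ if $t$ is odd.
The restriction to $X$ of a spherical harmonic $f$ of degree $j$ satisfies
\begin{equation}\label{eq:levels}
 f\in\sum_{\min(j,\,t+1-j)\le i\le j}E_iV.
\end{equation}
In particular $f\in E_jV$ if $j<w$.

A design is \emph{tight} if it attains the Fisher-type bound of~\cite{DGS}.

\begin{theorem}[Delsarte--Goethals--Seidel~\cite{DGS}]\label{thm:DGS}
We have $t\le2d$. The design $X$ is tight if and only if either $t=2d$, or
$X=-X$ and $t=2d-1$.
\end{theorem}

Hence a tight design has $d=w-1$, and exactly $k$ of its cosines differ from
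$\pm1$.

\begin{theorem}[Bannai--Damerell~\cite{BD1,BD2}]\label{thm:BD}
For $m\ge3$ there is no tight spherical design of strength $t\ge12$.
\end{theorem}

The next lemma is a standard linear programming estimate.

\begin{lemma}\label{lem:kiss}
Let $\tau\ge7$ and $2\le n\le\tau$. A spherical $\tau$-design in $S^{n-1}$
contains two distinct points with inner product at least $1/2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kiss}]
Put $e=\lfloor(\tau-1)/2\rfloor\ge3$, so that $n\le2e+2$.
The Jacobi matrix of the weight $(1-s^2)^{(n-1)/2}$ has zero diagonal, and its
off-diagonal entries $J_j$ satisfy
\[
 J_j^2=\frac14\Bigl(1-\frac{n(n-2)}{(n+2j)(n+2j-2)}\Bigr).
\]
This decreases with $n$. Evaluating at $n=2e+2$ gives
\[
 J_{e-1}^2+J_{e-2}^2\ge\frac{3(e-1)}{8(2e-1)}
 +\frac{(e-2)(3e-1)}{8(2e-1)(e-1)}\ge\frac3{20}+\frac1{10}=\frac14.
\]
So the principal submatrix on the degrees $e-3,e-2,e-1$ has an eigenvalue at
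least $1/2$. Hence there is a real polynomial $p\ne0$ of degree less than $e$
such that $(s-\frac12)(1-s^2)p(s)^2$ has nonnegative mean on $S^{n-1}$, where
$s$ is the inner product with a fixed point of the design.
The same holds for its mean on the design.
If all inner products of distinct points were less than $1/2$, then
$(1-s^2)p(s)^2$ would vanish on the design. This is impossible, since its
degree is less than $\tau$ and its mean on the sphere is positive.
\end{proof}

\subsection{Terwilliger algebras}

Fix $x\in X$. We write $y=ux+y'$, where $u=x\cdot y$ and $y'\in x^\perp$,
and regard $u$ as a function of $y$. For a cosine $\theta$, the set
$X_\theta=\{y\in X: x\cdot y=\theta\}$ is a \emph{subconstituent}.
We denote its indicator function by $1_\theta$ and the mean over it by
$M_\theta$.

The \emph{Terwilliger algebra} $T=T(x)$ is generated by the $E_j$ and
multiplication by $u$~\cite{T92}. It contains every matrix whose $(y,z)$-entry
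depends only on $x\cdot y$, $x\cdot z$ and $y\cdot z$. Every $T$-submodule of
$V$ is an orthogonal sum of irreducible ones. An irreducible module $W$ is
\emph{thin} if $\dim 1_\theta W\le1$ for all $\theta$, and \emph{dual thin} if
$\dim E_jW\le1$ for all $j$. Its \emph{dual endpoint} is the least $j$ with
$E_jW\ne0$. The scheme is \emph{thin at $x$}, or \emph{dual thin at $x$}, if
all irreducible modules have the corresponding property.

The space $\cc[u]\subset V$ is the irreducible module with dual endpoint $0$.
It has an orthogonal basis $v_0,\dots,v_d$ with $v_j\in E_jV$, $v_j(x)=1$ and
$\|v_j\|_X^2=1/m_j$. The orthogonal projection of $f\in V$ onto $\cc[u]$ is
\begin{equation}\label{eq:proj}
 \sum_\theta M_\theta(f)\,1_\theta=\sum_j(E_jf)(x)\,v_j.
\end{equation}
Let $Q_j$ be the Gegenbauer polynomial of degree $j$ for $S^{m-1}$, with
$Q_j(1)=1$. By \eqref{eq:levels}, $v_j=Q_j(u)$ for $j<w$.

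\begin{lemma}[cf.~{\cite[Lemma~3.12]{T92}}]\label{lem:dthin}
Let $W$ be irreducible and dual thin, with dual endpoint $e$, and let $f$ span
$E_eW$. Then $W\cap P_j$ is spanned by the $u^if$ with $0\le i\le j-e$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dthin}]
Put $f_{-1}=0$, $f_0=f$ and $f_{i+1}=E_{e+i+1}(uf_i)$.
Multiplication by $u$ maps $E_jV$ into $E_{j-1}V+E_jV+E_{j+1}V$.
As $W$ is dual thin, $uf_i-f_{i+1}$ is a combination of $f_i$ and $f_{i-1}$.
So the $f_i$ span a $T$-module, which must be $W$, and the claim follows by
induction on $j$.
\end{proof}

\subsection{Harmonic polynomials and contractions}

Let $U_r$ be the space of complex homogeneous harmonic polynomials of degree
$r$ on $x^\perp\cong\rr^n$. We regard $g\in U_r$ as the function
$y\mapsto g(y')$, and also as a traceless symmetric tensor.
The standard Hermitian product of tensors is written $\langle\ ,\ \rangle$.
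Let $[y]^r$ be the projection of $(y')^{\otimes r}$ onto $U_r$, so that
$g(y)=\langle g,[y]^r\rangle$. For $\eta\in U_w$ and a tensor $g$ of order $r$,
let $\eta\ct g\in U_{w-r}$ be the bilinear contraction of $\eta$ with $g$.
If $g$ runs over an orthonormal basis of $U_r$, then
\begin{equation}\label{eq:parseval}
 \sum_g\langle\eta\ct g,\eta'\ct g\rangle=\langle\eta,\eta'\rangle .
\end{equation}

We also use the kernels $K_r(y,z)=\langle[y]^r,[z]^r\rangle$, which are familiar
from the work of Bachoc and Vallentin~\cite{BV08}. They depend only on
$x\cdot y$, $x\cdot z$ and $y\cdot z$, so $K_r\in T$. On the sphere,
\begin{equation}\label{eq:addition}
 (y\cdot z)^r=K_r(y,z)+\sum_{j<r}p_{rj}(x\cdot y,x\cdot z)K_j(y,z)
\end{equation}
for certain polynomials $p_{rj}$.

For polynomials in $a,b\in x^\perp$, let $\|\ \|_F$ be the Fischer norm:
the monomials are orthogonal and $\|a^\alpha b^\beta\|_F^2=\alpha!\,\beta!$.
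The adjoint of $D=a\cdot\nabla_b$ is $D^*=b\cdot\nabla_a$.
The following comes from classical invariant theory.

\begin{lemma}\label{lem:sl2}
Let $p(a,b)$ be homogeneous of degree $r$ in each of $a$ and $b$.
\begin{enumerate}
\item[(i)] If $Dp=0$, then $p(b,a)=(-1)^rp(a,b)$.
\item[(ii)] If $r=3$, $p(a,b)=p(b,a)$ and $p(a,a)\not\equiv0$, then
$\|Dp\|_F^2>2\|p\|_F^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sl2}]
The operators $D$ and $D^*$ are the raising and lowering operators for the
action of $SL_2$ on the pair $(a,b)$, and $p$ has weight zero.
Write $p=p_0+\dots+p_r$, where $p_j$ lies in the isotypic component of the
representation of dimension $2j+1$. The $p_j$ are orthogonal and
$D^*Dp_j=j(j+1)p_j$. The component $p_0$ is invariant, so
$p_0(a,b)=p_0(-b,a)=(-1)^rp_0(b,a)$. This proves (i).
In (ii), $p$ is orthogonal to all antisymmetric polynomials, so $p_0=0$.
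Moreover $p_3\ne0$, because $D^3p=6p(a,a)$.
\end{proof}

\section{Subconstituents and quasi-Gegenbauer polynomials}\label{sec:Y}

No thinness is assumed in this section until Lemma~\ref{lem:basis}.
We call $X_\theta$ a \emph{$j$-design} if every polynomial of degree at most
$j$ has the same mean on $X_\theta$ as on the parallel $\{u=\theta\}$ of the
sphere. For $\theta\ne\pm1$ this says that the derived design of~\cite{DGS} is
a $j$-design in $S^{n-1}$. For derived designs of $Q$-polynomial schemes see
also Suda~\cite{S10,S11}. Define
\[
 h_\theta=\frac1{|X_\theta|}\sum_{z\in X_\theta}[z]^w\in U_w,\qquad
 Y=\operatorname{span}_\cc\{h_\theta\}.
\]
The tensors $h_\theta$ are real, and they vanish for $\theta=\pm1$.

\begin{lemma}\label{lem:Y}
\begin{enumerate}
\item[(i)] Every $X_\theta$ is a $(w-1)$-design. If $F$ is homogeneous of degree
$w$ on $x^\perp$, then $M_\theta(F)$ is the mean of $F$ on $\{u=\theta\}$ plus
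$\langle F,h_\theta\rangle$.
\item[(ii)] Each $\eta\in Y$ has the constant value
$\langle\eta,h_\theta\rangle$ on $X_\theta$. Restriction to $X$ embeds $Y$ in
\[
 \Phi=\{\varphi\in\operatorname{span}(v_j:k\le j\le\min(w,d)):\varphi(x)=0\}.
\]
In particular $\dim Y\le w-k\le2$.
\item[(iii)] Let $2r\ne w$, $g\in U_r$ and $f\in U_{w-r}$. Then
\[
 M_\theta(f\bar g)=\langle f,h_\theta\ct g\rangle,\qquad
 K_{w-r}(1_\theta g)=|X_\theta|\,h_\theta\ct g.
\]
Hence the restriction of $\eta\ct g$ lies in $Tg$ for every $\eta\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
(i) Let $f\in U_j$ with $1\le j<w$. Then $f\in E_jV$ and $f(x)=0$, so
\eqref{eq:proj} gives $M_\theta(f)=0$. Both claims follow by decomposing a
polynomial on $x^\perp$ into harmonic components.

(ii) The restriction of $h_\theta$ is $|X_\theta|^{-1}K_w1_\theta$, which lies
in the module $\cc[u]$. So $\eta$ is constant on $X_\theta$, and its value is
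$M_\theta(\eta)=\langle\eta,h_\theta\rangle$. These values determine
$\eta\in Y$. The restriction lies in $\Phi$ by \eqref{eq:levels}.

(iii) The product $f\bar g$ has mean zero on every parallel, so the first
identity follows from (i). For the second, take $f=[y]^{w-r}$ and conjugate.
\end{proof}

By Lemma~\ref{lem:Y}, $Y=0$ if and only if all subconstituents are
$w$-designs. We now show that this property characterizes tight designs.

\begin{theorem}\label{thm:tight}
We have $Y=0$ if and only if $X$ is tight. In this case the cosines are exactly
the zeros of the quasi-orthogonal polynomial $Q_w-Q_k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Assume $Y=0$, and consider
\[
 F(y)=\frac1{|X|}\sum_{z\in X}Q_k(x\cdot z)\,Q_w(y\cdot z),
 \qquad y\in S^{m-1}.
\]
This is a spherical harmonic of degree $w$. Since each $X_\theta$ is a
$w$-design, we may replace the mean of $Q_w(y\cdot z)$ over $z\in X_\theta$ by
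its mean over the parallel. Hence $F$ depends only on $u$, and so
$F=\gamma Q_w(u)$ with $\gamma=F(x)$.

On the other hand, $Q_k(u)=v_k$ is an eigenvector of the Bose--Mesner algebra.
So the restriction of $F$ to $X$ is a multiple of $Q_k(u)$, and evaluation at
$x$ shows that the multiplier is $\gamma$.

Write $Q_kQ_w=cQ_{t+1}+p$ with $c>0$ and $\deg p\le t$. Then $p(u)$ has mean
zero on the sphere, and hence on $X$. Therefore
\[
 \gamma=\frac c{|X|}\sum_zQ_{t+1}(x\cdot z)
 =\frac c{|X|^2}\sum_{y,z}Q_{t+1}(y\cdot z).
\]
This is nonzero because $X$ is not a $(t+1)$-design.
Thus all $d+1$ cosines are zeros of $Q_w-Q_k$, and $d\le w-1$.
Since $t\le2d$, we get $d=w-1$, and every zero is a cosine.
If $t$ is even, then $t=2d$. If $t$ is odd, then $t=2d-1$ and $-1$ is a zero,
so $X=-X$. In both cases $X$ is tight by Theorem~\ref{thm:DGS}.

Conversely, let $X$ be tight. If $t$ is even, then $d=k$ and $\Phi=0$.
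If $t$ is odd, then $X=-X$ and $\Phi$ is spanned by $v_k-v_{k+1}$.
This function does not have parity $(-1)^w$, so again $Y=0$.
\end{proof}

The next lemma describes the modules with small dual endpoint.

\begin{lemma}\label{lem:basis}
Let $r\ge1$. Assume that all subconstituents are $2r$-designs, and that every
irreducible module with dual endpoint at most $r$ is thin or dual thin.
Then $U_r$ has an orthonormal basis $\BB_r$ such that, for each $g\in\BB_r$,
the space $\cc[u]g$ is an irreducible $T$-module with dual endpoint $r$.
Its dimension is the number of cosines other than $\pm1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
Put $N_j=\cc[u]P_j$. Then $N_0$ is a $T$-module, and we may assume by induction
that $N_{r-1}$ is one. By the design property, $U_r$ is orthogonal to $N_{r-1}$,
and
\begin{equation}\label{eq:local}
 M_\theta(g_1\bar g_2)=\kappa_r(1-\theta^2)^r\langle g_1,g_2\rangle
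 \qquad(g_1,g_2\in U_r),
\end{equation}
with $\kappa_r$ as in \eqref{eq:const}. Since $P_r\subset U_r+N_{r-1}$, we get
$E_rV\cap N_{r-1}^\perp=U_r$.

Decompose $N_{r-1}^\perp$ orthogonally into irreducible modules $W$.
All have dual endpoint at least $r$, and $U_r$ is the sum of the spaces $E_rW$.
Let $g\in E_rW$ be a unit tensor. If $W$ is dual thin, then $E_rW=\cc g$ and
$W=\cc[u]g$ by Lemma~\ref{lem:dthin}. Suppose that $W$ is thin.
Then $\dim E_rW=1$ by \eqref{eq:local}. Also $1_\theta g\ne0$ for
$\theta\ne\pm1$, whereas $1_{\pm1}W=0$ since $W\perp N_0$. So again $W=\cc[u]g$.
These vectors $g$ form $\BB_r$, and $N_r=N_{r-1}+\cc[u]U_r$ is a $T$-module.
The dimension is given by \eqref{eq:local}.
\end{proof}

\section{The strength of dual thin schemes}\label{sec:dual}

We first prove a result which involves only the modules with dual endpoint at
most two, and then deduce the conjecture.

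\begin{theorem}\label{thm:local}
Let $t\ge4$ and $t\ne5$. Put $r=1$ if $t$ is even and $r=2$ if $t$ is odd.
If every irreducible $T(x)$-module with dual endpoint at most $r$ is dual thin,
then $X$ is a tight design.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We have $w-r=k>r$. Let $\eta\in Y$ and $g\in U_r$, and put
$f=\eta\ct g\in U_k$. Decompose $V$ into irreducible modules, and let $N$ be
the sum of those with dual endpoint at most $r$.
Then $g\in P_r\subset N$, so $f\in N\cap P_k$ by Lemma~\ref{lem:Y}(iii).

By Lemma~\ref{lem:dthin}, $N\cap P_k$ is spanned by functions $u^ip$ with
$p\in P_e$, $e\le r$ and $i+e\le k$. Such a polynomial has degree less than $k$
in $y'$, so it is orthogonal to $f$ on the sphere. As $2k\le t$, it is also
orthogonal to $f$ on $X$. Hence $\|f\|_X=0$.
Using $2k\le t$ once more, we see that $f=0$ as a polynomial.
By \eqref{eq:parseval} we get $\eta=0$. Thus $Y=0$, and
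Theorem~\ref{thm:tight} applies.
\end{proof}

\begin{theorem}\label{thm:dual}
Let $X$ be a $Q$-polynomial association scheme with $d\ge3$ and $m\ge3$, which
is dual thin at some vertex. Then
\[
 t\in\{2,3,5,7\},
\]
and if $t=7$, then $X$ is a tight $7$-design. Conversely, the scheme of a tight
$7$-design is dual thin at every vertex.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $t\ge4$ and $t\ne5$. By Theorem~\ref{thm:local}, $X$ is tight and $d=w-1$.
This excludes $t=4$, and proves the assertion for $t=7$.

Suppose that $t=6$ or $t\ge8$. Put $s=w-k+1$, which is $2$ or $3$.
Then $2s\le w$, and the subconstituents are $w$-designs by
Theorem~\ref{thm:tight}. As $n\ge2$, we have $U_s\ne0$.
So Lemma~\ref{lem:basis} gives an irreducible module with dual endpoint $s$ and
dimension $k$. But a dual thin module with dual endpoint $s$ has dimension at
most $d-s+1=k-1$, a contradiction.

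For the converse, let $X$ be a tight $7$-design. Then $X=-X$, $d=4$ and $w=5$,
and three cosines differ from $\pm1$. Let $g\in U_r$ with $r\in\{1,2\}$.
The space $\cc[u]g$ is spanned by three spherical harmonics of degrees
$r,r+1,r+2$. By \eqref{eq:levels} they lie in $E_rV$, $E_{r+1}V$, $E_{r+2}V$.
Hence $\cc[u]g$ is a $T$-module on which every $E_j$ has rank at most one.
These modules and $\cc[u]$ span a module containing $P_2$.
Its orthogonal complement lies in $E_3V+E_4V$, and by parity $u$ maps each of
its two components into the other. A singular value decomposition splits this
complement into dual thin modules of dimension at most two.
\end{proof}

\section{The strength of thin schemes}\label{sec:thin}

Our goal in this section is the following bound.

\begin{theorem}\label{thm:thin}
Let $X$ be a $Q$-polynomial association scheme with $m\ge3$. Assume that, for
some vertex $x$, every irreducible $T(x)$-module with dual endpoint at most $3$
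is thin. Then $t\le11$.
\end{theorem}

A scheme is \emph{triply regular} if the number of points in prescribed
relations to three given points depends only on the prescribed relations and
the relations among the three points.

\begin{corollary}\label{cor:triple}
A triply regular $Q$-polynomial scheme with $m\ge3$ has $t\le11$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:triple}]
By triple regularity, the matrices whose entries depend only on $x\cdot y$,
$x\cdot z$ and $y\cdot z$ form an algebra, which is therefore $T$.
So $1_\theta T1_\theta$ consists of symmetric matrices and is commutative.
If $W$ is irreducible, then $1_\theta W$ is zero or irreducible over this
algebra. Hence $W$ is thin.
\end{proof}

In Subsections~\ref{sub:con} and~\ref{sub:proof} we assume the hypothesis of
Theorem~\ref{thm:thin} and suppose that $t\ge12$. Then $k\ge6$ and $w\ge7$, so
the subconstituents are $6$-designs and Lemma~\ref{lem:basis} provides bases
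$\BB_1,\BB_2,\BB_3$. By Theorems~\ref{thm:BD} and~\ref{thm:tight}, $Y\ne0$.

\subsection{Contraction operators}\label{sub:con}

Let $1\le r\le3$ and $g\in\BB_r$. Define a positive semidefinite operator $S_g$
on $Y$ by $\langle S_g\eta,\eta'\rangle=\langle\eta\ct g,\eta'\ct g\rangle$.
By \eqref{eq:parseval}, $\sum_{g\in\BB_r}S_g$ is the identity.

By Lemma~\ref{lem:Y}(iii), $\eta\ct g$ is a multiple of $g$ on each $X_\theta$.
To find the multiplier, multiply by $\bar g$ and apply $M_\theta$.
Lemma~\ref{lem:Y}(iii) and \eqref{eq:local} give
\begin{equation}\label{eq:star}
 \kappa_r(1-\theta^2)^r\,(\eta\ct g)=\langle S_g\eta,h_\theta\rangle\,g
 \qquad\text{on }X_\theta .
\end{equation}
Multiplying instead by $\bar g_1$, where $g_1\in\BB_r\setminus\{g\}$, shows that
$\langle\eta\ct g,\eta'\ct g_1\rangle=0$ for all $\eta,\eta'\in Y$.

For real $\eta,\eta'\in Y$, define a real operator $C_r^{\eta,\eta'}$ on $U_r$
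and a polynomial $L_r^{\eta,\eta'}$ by
\[
 \langle C_r^{\eta,\eta'}g,g_1\rangle=\langle\eta\ct g,\eta'\ct g_1\rangle,
 \qquad
 L_r^{\eta,\eta'}(a,b)=\langle C_r^{\eta,\eta'}[b]^r,[a]^r\rangle .
\]
The operator is diagonal in the basis $\BB_r$, with eigenvalues
$\langle S_g\eta,\eta'\rangle$. Directly from the definition,
\begin{equation}\label{eq:trace}
 L_r^{\eta,\eta'}(b,a)=L_r^{\eta',\eta}(a,b),\qquad
 \nabla_a\cdot\nabla_b\,L_r^{\eta,\eta'}=r^2L_{r-1}^{\eta,\eta'}.
\end{equation}
For $y\in X_\theta$, $a=y'$ and arbitrary $b$, equation \eqref{eq:star} becomes
\begin{equation}\label{eq:kernel}
 \kappa_r|a|^{2r}\langle\eta,a^{\otimes(w-r)}\otimes b^{\otimes r}\rangle
 =L_r^{\eta,h_\theta}(a,b).
\end{equation}
For $r=2,3$ put
\[
 Z_r^{\eta,\eta'}=DL_r^{\eta,\eta'}-\frac{r^2}{n+2r-2}\,|a|^2L_{r-1}^{\eta,\eta'}.
\]
Differentiate \eqref{eq:kernel} with respect to $b$ in the direction $a$, and
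compare with \eqref{eq:kernel} for $r-1$.
Since $\kappa_r/\kappa_{r-1}=r/(n+2r-2)$, we obtain
\begin{equation}\label{eq:Z}
 Z_r^{\eta,h_\theta}(y',b)=0\qquad(y\in X_\theta,\ b\in x^\perp).
\end{equation}
The polynomial $Z_2$ has degree three in $a$, and $X_\theta$ is a $6$-design.
Hence $Z_2^{\eta,\eta'}$ vanishes identically for all real $\eta,\eta'\in Y$.

Next we compare norms. Define Hermitian forms on $Y$ by
\[
 I_r(\eta)=\frac1{|X|}\sum_{y\ne\pm x}\frac{|\eta(y)|^2}{(1-u^2)^r}.
\]
By \eqref{eq:star} and \eqref{eq:local}, for $g\in\BB_r$ we have
\[
 \kappa_r\|\eta\ct g\|_X^2=I_r(S_g\eta),\qquad
 \kappa_r\|u(\eta\ct g)\|_X^2=(I_r-I_{r-1})(S_g\eta).
\]
When the degree of the function inside the norm is at most $k$, the norm can be
computed on the sphere. By \eqref{eq:sphere},
\begin{align}
 I_r(S_g\eta)&=\kappa_r\sigma_{w-r}\langle S_g\eta,\eta\rangle
 &&\text{if }w-r\le k,\label{eq:norm1}\\
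 (I_r-I_{r-1})(S_g\eta)&=\frac{I_r(S_g\eta)}{m+2w-2r}
 &&\text{if }w-r<k.\label{eq:norm2}
\end{align}
Put
\[
 \delta=\frac1{m+2w-6},\qquad A=I_3-I_2,\qquad q=A-\delta I_3 .
\]
By \eqref{eq:norm2}, $q$ vanishes on the range of $S_g$ for each $g\in\BB_3$.
Regarding $q$ as an operator on $Y$, we get $\tr(qS_g)=0$, and hence $\tr q=0$.

The next lemma reduces everything to a single element of $Y$.

\begin{lemma}\label{lem:zeta}
There is a real unit tensor $\zeta\in Y$ with $q(\zeta)=0$ such that
$\eta\ct g=0$ whenever $\eta\in Y$ is orthogonal to $\zeta$ and $g$ is in the
range of $C_3^{\zeta,\zeta}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:zeta}]
If $\dim Y=1$, this follows from $\tr q=0$. Let $\dim Y=2$. Then $t=2k+1$,
$\delta=1/(m+2k-2)$, and some real $\eta_0\in Y$ restricts to
$\varphi_0=Q_k(u)-Q_{k+1}(u)$. We proceed in four steps.

\medskip\noindent\textbf{Step 1.} We claim that
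\begin{equation}\label{eq:three}
 A(\eta_0)\ge3\delta I_3(\eta_0)>0.
\end{equation}
We use the notation of \eqref{eq:rec}. Here $m_j=d_j$ for $j\le k$, and
$m_{k+1}\le d_{k+1}$. Bessel's inequality with respect to $v_{k-1}$ and $v_k$
gives
\[
 \|u\varphi_0\|_X^2\ge\frac{\alpha_{k-1}^2m_{k-1}}{m_k^2}
 +\frac{\alpha_k^2m_k}{m_{k+1}^2}
 \ge\frac{\alpha_{k-1}\beta_k}{m_k}+\frac{\alpha_k\beta_{k+1}}{m_{k+1}}.
\]
Since $\alpha_j\ge1/2$ and $\beta_{k+1}\ge\beta_k=k\delta\ge6\delta$, the right
side is at least $3\delta\|\varphi_0\|_X^2$. Finally, $\varphi_0$ vanishes at
$u=\pm1$ on $X$, and for $|u|<1$ we have
\[
 \frac{u^2-3\delta}{(1-u^2)^3}\ge\frac{u^2-3\delta}{(1-3\delta)^3}.
\]
Multiplying by $\varphi_0^2$ and averaging proves \eqref{eq:three}.

\medskip\noindent\textbf{Step 2.}
By Step 1, $q\ne0$. As $q$ is real and has trace zero, $Y$ has a real
orthonormal basis $\zeta,\xi$ with
$q(z_1\zeta+z_2\xi)=c\operatorname{Re}(z_1\bar z_2)$ and $c\ne0$.
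The equation $\tr(qS_g)=0$ says that $\langle S_g\zeta,\xi\rangle$ is purely
imaginary for each $g\in\BB_3$. Thus $C_3^{\zeta,\xi}$ is skew-symmetric.
By \eqref{eq:trace}, $L_2^{\zeta,\xi}$ and $L_1^{\zeta,\xi}$ are antisymmetric
in $a$ and $b$.

\medskip\noindent\textbf{Step 3.} We claim that $L_2^{\zeta,\xi}=0$.
Put $h=\sum_{z\in X}Q_k(x\cdot z)[z]^w\in Y$. It is nonzero, because
$\langle\eta_0,h\rangle=|X|/m_k$. For $\ell\in U_1$, Lemma~\ref{lem:Y}(iii)
gives $h\ct\ell=K_{k+1}(Q_k(u)\ell)$.

The function $Q_k(u)\ell$ is a sum of spherical harmonics of the form
$p(u)\ell$ and of degree less than $w$. By \eqref{eq:levels}, the Bose--Mesner
algebra maps it into $\cc[u]\ell$. The matrices $K_j$ with $j\le k$ preserve
$\cc[u]\ell$, since the subconstituents are $(k+1)$-designs.
By \eqref{eq:addition}, $h\ct\ell\in\cc[u]\ell$.
Then \eqref{eq:star} shows that every $\ell$ is an eigenvector of
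$C_1^{h,h_\theta}$, so this operator is scalar.

Hence the alternating bilinear map
$(\eta,\eta')\mapsto L_1^{\eta,\eta'}-L_1^{\eta',\eta}$ vanishes when $\eta=h$.
As $\dim Y=2$, it vanishes identically. So $L_1^{\zeta,\xi}$ is symmetric, and
it is zero by Step 2. Now $Z_2=0$ gives $DL_2^{\zeta,\xi}=0$.
By Lemma~\ref{lem:sl2}(i), $L_2^{\zeta,\xi}$ is symmetric, so it is zero too.

\medskip\noindent\textbf{Step 4.}
By Step 3, $S_g$ is diagonal in the basis $\zeta,\xi$ for every $g\in\BB_2$.
Suppose that some such $S_g$ is invertible. Then $I_2$ is diagonal by
\eqref{eq:norm1}. The form $A$ is positive semidefinite, and it agrees with
$\frac{\delta}{1-\delta}I_2$ at $\zeta$ and at $\xi$.
Hence $A\le\frac{2\delta}{1-\delta}I_2$ on $Y$, that is,
$A\le\frac{2\delta}{1+\delta}I_3$. This contradicts \eqref{eq:three}.

So each $g\in\BB_2$ satisfies $\zeta\ct g=0$ or $\xi\ct g=0$, and therefore
$\xi$ annihilates the range of $C_2^{\zeta,\zeta}$.
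The range of $C_r^{\zeta,\zeta}$ consists of the tensors $\zeta\ct f$ with $f$
of order $w-r$. For an orthonormal basis $e_i$ of $x^\perp$ and $f$ of order
$w-3$, we have $\zeta\ct f=\sum_ie_i\otimes(\zeta\ct(f\otimes e_i))$.
Hence $\xi$ also annihilates the range of $C_3^{\zeta,\zeta}$.
\end{proof}

\subsection{The bound}\label{sub:proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Take $\zeta$ as in Lemma~\ref{lem:zeta}. We drop the superscripts
$\zeta,\zeta$, and put $\varphi(\theta)=\langle\zeta,h_\theta\rangle$.
For real $\eta\perp\zeta$, Lemma~\ref{lem:zeta} gives $C_3^{\zeta,\eta}=0$.
By \eqref{eq:trace}, $C_r^{\zeta,\eta}=0$ for $r=1,2$ as well.
Thus $\zeta$ is an eigenvector of every $S_g$, with the same eigenvalue that
$C_r$ has on $g$, and
\begin{equation}\label{eq:onedim}
 L_r^{\zeta,h_\theta}=\varphi(\theta)L_r\qquad(r=1,2,3).
\end{equation}
If $w-r\le k$, then \eqref{eq:norm1} shows that every nonzero eigenvalue of
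$C_r$ equals
\[
 \Lambda_r=\kappa_r\sigma_{w-r}/I_r(\zeta).
\]
Since $\tr C_r=1$, we have $\tr C_r^2=\Lambda_r$ and $\rank C_r=1/\Lambda_r$.
The equation $q(\zeta)=0$ means $I_2(\zeta)=(1-\delta)I_3(\zeta)$.
With \eqref{eq:const} this gives
\begin{equation}\label{eq:ratio}
 \frac{\Lambda_3}{\Lambda_2}=\frac{3(m+2w-7)}{(w-2)(m+3)}.
\end{equation}

Let $\theta_1$ be the largest cosine below $1$, and let $\Omega\subset S^{n-1}$
be the derived design of $X_{\theta_1}$. It is a $(w-1)$-design.
The inner product of two distinct points of $\Omega$ is at most
\begin{equation}\label{eq:half}
 \frac{\theta_1-\theta_1^2}{1-\theta_1^2}=\frac{\theta_1}{1+\theta_1}<\frac12 .
\end{equation}
There are two cases.

\medskip\noindent\textbf{The case $t\ge13$.}
Here $w\ge8$. We first show that $Z_3=0$. Fix a real $b$, and let
$g=Z_3(\,\cdot\,,b)$, a real quartic form on $x^\perp$.
By \eqref{eq:Z} and \eqref{eq:onedim}, $g$ vanishes on $X_\theta$ whenever
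$\varphi(\theta)\ne0$. If $w\ge9$, then $X_\theta$ is an $8$-design, so $g=0$.

Let $w=8$. The polynomials $\partial L_3/\partial b_i$, regarded as functions
of $a$, belong to the range of $C_3$. So $g$ lies in the ideal generated by
$|a|^2$ and this range. By Lemma~\ref{lem:zeta},
$\langle g^2,\eta\rangle=0$ for all $\eta\in Y$ orthogonal to $\zeta$.
By Lemma~\ref{lem:Y}(i), $M_\theta(g^2)$ therefore equals the mean of $g^2$ on
$\{u=\theta\}$ plus $\varphi(\theta)\langle g^2,\zeta\rangle$.
The function $\varphi(u)$ is nonzero and has mean zero on $X$, so it takes both
signs. Choose $\theta$ with $\varphi(\theta)\ne0$ and
$\varphi(\theta)\langle g^2,\zeta\rangle\ge0$.
Then $\theta\ne\pm1$ and $M_\theta(g^2)=0$, so again $g=0$.

We have proved that $DL_3=\frac9{m+3}|a|^2L_2$.
Now $\|L_r\|_F^2=(r!)^2\tr C_r^2$, and $\||a|^2L_2\|_F^2=2(m+3)\|L_2\|_F^2$ by
\eqref{eq:fischer}. The polynomial $L_3$ is symmetric, and
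$L_3(a,a)\not\equiv0$ because $C_3$ is positive semidefinite and nonzero.
Lemma~\ref{lem:sl2}(ii) gives
\[
 \frac{648\,\Lambda_2}{m+3}=\|DL_3\|_F^2>2\|L_3\|_F^2=72\,\Lambda_3 .
\]
By \eqref{eq:ratio}, $m+2w-7<3(w-2)$, that is, $n\le w-1$.
Lemma~\ref{lem:kiss}, applied to $\Omega$ with $\tau=w-1$, now contradicts
\eqref{eq:half}.

\medskip\noindent\textbf{The case $t=12$.}
Here $k=6$ and $w=7$, so \eqref{eq:norm1} holds for $r=1$ and \eqref{eq:norm2}
holds for $r=2$. Choose $\theta$ with $\varphi(\theta)\ne0$.
Putting $r=1$ and $b=a$ in \eqref{eq:kernel}, we find $L_1(a,a)=|a|^2/n$ for
$a=y'$, $y\in X_\theta$. As $X_\theta$ is a $4$-design, this holds for all $a$.
Hence $\Lambda_1=1/n$.

By \eqref{eq:norm2}, $I_1(\zeta)/I_2(\zeta)=(m+9)/(m+10)$, and so
$\Lambda_2/\Lambda_1=(m+9)/(3(m+1))$. Together with \eqref{eq:ratio} this gives
\[
 \rank C_2=\frac{3(m^2-1)}{m+9},\qquad
 \rank C_3=\frac{5(m^2-1)(m+3)}{(m+7)(m+9)}.
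\]
Both are integers, so $m+9$ divides $240$ and $m+7$ divides $960$.
The first condition leaves
\[
 m+7\in\{10,13,14,18,22,28,38,46,58,78,118,238\},
\]
and the second forces $m=3$. Then $\Omega$ is a $6$-design on a circle, so it
has at least seven points. This contradicts \eqref{eq:half}.
\end{proof}

\subsection{The Leech lattice}

The bound of Theorem~\ref{thm:thin} cannot be improved.

\begin{proposition}\label{prop:Leech}
The scheme of the $196560$ minimal vectors of the Leech lattice, which has
$t=11$, is thin at every vertex.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:Leech}]
This design is tight, with $d=6$ and $w=7$~\cite{DGS}.
By Theorem~\ref{thm:tight}, the subconstituents are $7$-designs.
An element $f\in U_8$ is even, so it lies in $E_4V+E_6V$ by \eqref{eq:levels}.
By \eqref{eq:proj}, its projection onto $\cc[u]$ is $(E_4f)(x)(v_4-v_6)$.
Hence there is a Hermitian operator $B$ on $U_4$, independent of $\theta$,
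such that
\[
 M_\theta(g_1\bar g_2)=\kappa_4(1-\theta^2)^4\langle g_1,g_2\rangle
 +(v_4-v_6)(\theta)\langle Bg_1,g_2\rangle\qquad(g_1,g_2\in U_4).
\]

Five cosines differ from $\pm1$. By interpolation and \eqref{eq:addition},
$T$ is generated by $u$, $K_0,\dots,K_4$ and the antipodal map.
Let $g$ be an element of $U_r$ with $r\le3$, or an eigenvector of $B$.
Then $K_j(1_\theta g)\in\cc g$ for $j\le4$, so $\cc[u]g$ is a $T$-module whose
irreducible constituents are thin.
The orthogonal complement of all these modules is annihilated by
$K_0,\dots,K_4$. There $T$ acts only through $u$ and the antipodal map.
An irreducible module in this complement is thus spanned by a function
supported on one $X_\theta$, which is even or odd if $\theta=0$, together with
its antipodal image. Such a module is thin.
\end{proof}

\section{Conclusion and further remarks}\label{sec:end}

Theorem~\ref{thm:dual} is the full dual of Collins' theorem and proves
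Conjecture~5.7 of~\cite{LMMST}.
Theorem~\ref{thm:thin} and Proposition~\ref{prop:Leech} show that $K=11$ is the
best bound for thin schemes.

We have not settled the question of~\cite{LMMST} for arbitrary $Q$-polynomial
schemes. Lemma~\ref{lem:Y} and Theorem~\ref{thm:tight} hold in that generality,
but without thinness we do not have the identity \eqref{eq:star}.
We also do not know whether the Leech lattice gives the only thin scheme with
$m\ge3$ and $t\ge8$.

\appendix
\section{Some formulas for spherical harmonics}\label{app}

The following formulas are standard; see~\cite{DGS} and
\cite[Chapter~IV]{Sze} for the Gegenbauer polynomials.

\medskip\noindent\textbf{Means.} Put
\begin{equation}\label{eq:const}
 \kappa_r=\frac{r!}{n(n+2)\cdots(n+2r-2)},\qquad
 \sigma_r=\frac{r!}{m(m+2)\cdots(m+2r-2)}.
\end{equation}
For $g\in U_r$, the mean of $|g|^2$ on the parallel $\{u=\theta\}$ is
$\kappa_r(1-\theta^2)^r\langle g,g\rangle$. For the normalized surface measure,
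\begin{equation}\label{eq:sphere}
 \int_{S^{m-1}}|g|^2=\sigma_r\langle g,g\rangle,\qquad
 \int_{S^{m-1}}u^2|g|^2=\frac{\sigma_r\langle g,g\rangle}{m+2r}.
\end{equation}
For each $i\ge0$ there is a polynomial $p$ of degree $i$, independent of $g$,
such that $p(u)g$ is a spherical harmonic of degree $r+i$.

\medskip\noindent\textbf{Recurrence.}
Let $d_j$ be the dimension of the space of spherical harmonics of degree $j$ on
$S^{m-1}$. With $\beta_j=j/(m+2j-2)$ and $\alpha_j=1-\beta_j$, we have
\begin{equation}\label{eq:rec}
 uQ_j=\alpha_jQ_{j+1}+\beta_jQ_{j-1},\qquad \alpha_{j-1}d_{j-1}=\beta_jd_j.
\end{equation}

\medskip\noindent\textbf{Fischer norm.}
The adjoint of multiplication by $|a|^2$ is the Laplacian in $a$.
So if $p$ is harmonic and homogeneous of degree $r$ in $a\in\rr^n$, then
\begin{equation}\label{eq:fischer}
 \||a|^2p\|_F^2=2(n+2r)\|p\|_F^2 .
\end{equation}

\end{document}
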